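\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Fractional Brownian motion in a wedge]{Survival exponents of planar fractional Brownian motion in a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Planar fractional Brownian motion with Hurst parameter $H$ stays in a wedge of angle $\Theta$ until time $T$ with probability $T^{-\theta(H,\Theta)+o(1)}$. Jeon, Chechkin \& Metzler (2011) predicted that $\theta(H,\Theta)=\pi(1-H)/\Theta$. We show that this is false. For every $\Theta\in(0,2\pi)$ we prove that the exponent is differentiable at $H=\half$ and give an explicit formula for the derivative. It agrees with the prediction only for the quadrant and the half-plane. For every $H\in(0,1)$ we also find the exact asymptotics of the exponent as $\Theta\to0$, which are of order $\Theta^{-2/(2H+1)}$. The derivative is obtained by coupling the processes with different $H$ and reducing the first-order term to a computation for conditioned Brownian motion.
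\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Exit times from cones govern many questions about systems of particles, such as how long several walkers avoid one another or how long one of them keeps the lead; see e.g.\ \cite{Fis84,DW15}. For Brownian motion and for random walks their tails are well understood. For processes with memory, harmonic functions and the reflection principle are not available, and very few exponents are known; see the survey \cite{AS15}.

Let $\{B_H(t):t\ge0\}$ be planar fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$. Its two coordinates are independent, continuous, centered Gaussian processes with covariance $\half(s^{2H}+t^{2H}-|t-s|^{2H})$. For $\Theta\in(0,2\pi)$ put
\[
\W:=\{re^{i\alpha}: r>0,\ 0<\alpha<\Theta\},\qquad \tau_x:=\inf\{t\ge0: x+B_H(t)\notin\W\}.
\]
We study the \emph{survival exponent} $\theta(H,\Theta)$, defined by
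\begin{equation}\label{eq:def_theta}
\p(\tau_x>T)=T^{-\theta(H,\Theta)+o(1)},\qquad T\to\infty.
\end{equation}
Its existence and the admissible starting points $x$ are discussed in Section~\ref{s:prelim}. Several special cases are familiar:
\begin{itemize}
\item[(i)] for Brownian motion, $\theta(\half,\Theta)=\pi/(2\Theta)$, see \cite{Spi58,BS97};
\item[(ii)] for the half-plane, $\theta(H,\pi)=1-H$ by a theorem of Molchan \cite{Mol99} (see \cite{Mon26} for a recent sharpening), and so $\theta(H,\frac\pi2)=2(1-H)$ by independence of the coordinates;
\item[(iii)] $\theta(H,\frac\pi3)$ is the exponent of the probability that three independent fBms on a line do not meet (\emph{vicious walkers});
\item[(iv)] $\theta(H,\frac{2\pi}3)$ is the exponent of the probability that one fBm stays ahead of two others (the \emph{pursuit problem} of \cite{LS04} with two pursuers).
\end{itemize}

On the basis of analytical arguments and simulations, Jeon, Chechkin \& Metzler \cite{JCM11} proposed that the density of $\tau_x$ decays like $t^{-1-\pi(1-H)/\Theta}$, and hence that
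\begin{equation}\label{eq:JCM}
\theta(H,\Theta)=\frac{\pi(1-H)}{\Theta}.
\end{equation}
This formula reproduces all the values in (i) and (ii). To our knowledge it has been neither proved nor disproved for any other pair $(H,\Theta)$.

The purpose of this paper is to show that \eqref{eq:JCM} is false and to find what replaces it in two regimes. We compute $\frac{\partial}{\partial H}\theta(H,\Theta)$ at $H=\half$ for every angle, and the asymptotics of $\theta(H,\Theta)$ as $\Theta\to0$ for every $H$. It follows that no angle other than $\frac\pi2$ and $\pi$ satisfies \eqref{eq:JCM} for all $H$, and that no $H$ other than $\half$ satisfies it for all angles.

Our starting point is the method of Bisewski, D\c{e}bicki \& Rolski \cite{BDR22}; see also \cite{Bis22}. They differentiate expected suprema of fBm at $H=\half$ in three steps. All fBms are built from one noise, so that the paths are smooth in $H$. The first-order term is then evaluated at the unperturbed Brownian maximizer. Finally, stochastic integrals are rewritten as Riemann integrals and averaged over Brownian motion seen from its maximum. We carry this scheme over to an exponent, with the law of Brownian motion conditioned to stay in $\W$ in the role of the maximizer. The additional difficulty is that the event is rare and the time horizon is unbounded, so all errors have to be controlled on an exponential scale.

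Expanding a persistence exponent around a Markov process is an idea from physics, due to Majumdar \& Sire \cite{MS96}; see also \cite{OCB97} and, for fBm on a half-line, \cite{WMR11}. The functional $\Lambda$ in Eq.~\eqref{eq:Lambda} below is the analogue for a wedge of their formal first-order term. A rigorous expansion for autoregressive sequences is given in \cite{AK19}. The use of Cameron--Martin shifts to move a boundary goes back at least to \cite{Mol08,AD13}, and continuity of exponents of real-valued stationary processes is studied in \cite{DM15,FFM25}. We need a Lipschitz estimate for planar processes, which we prove without Slepian's inequality and without convexity of the wedge.

The paper is arranged as follows. In Section~\ref{s:prelim} we pass to stationary processes and describe the Ornstein--Uhlenbeck process killed on leaving $\W$. The results are stated in Section~\ref{s:main}. Section~\ref{s:coupling} introduces the coupling and the Lipschitz estimate, and Section~\ref{s:proofs} contains the proofs of the two theorems. Appendix~\ref{app:proofs} gives the proofs of the statements in Section~\ref{s:prelim}. Appendix~\ref{app:calc} contains the explicit calculations.

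\section{Preliminaries}\label{s:prelim}

We identify $\R^2$ with $\mathbb C$ and write throughout
\[
p:=\pi/\Theta\in(\half,\infty).
\]
The digamma function is denoted by $\psi$, and $(b)_n:=b(b+1)\cdots(b+n-1)$. The letters $c$ and $C$ stand for positive constants which may change from line to line.

Let $v:=e^{i\Theta/2}$ and let $\mathcal K$ be the closed convex cone with axis $v$ and opening $\min\{\Theta,2\pi-\Theta\}$. If $\Theta\le\pi$, then $\mathcal K$ is the closure of $\W$. If $\Theta>\pi$, then $-\mathcal K$ is the complement of $\W$. In both cases $\W+\mathcal K\subset\W$. With $c_\Theta:=1/\sin(\Theta/2)$, the disc of radius $s$ around $c_\Theta sv$ lies in $\mathcal K$. Hence
\begin{equation}\label{eq:shift}
x\in\W,\quad |y|\le s\quad\Longrightarrow\quad x+y+c_\Theta sv\in\W.
\end{equation}
The starting point in \eqref{eq:def_theta} is taken in the interior of $\mathcal K$. This set always contains the bisector, and it is all of $\W$ when $\Theta\le\pi$.

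For an even integrable function $f\ge0$, let $U_f$ be the centered stationary Gaussian process in $\R^2$ whose coordinates are independent with covariance $\frac1{2\pi}\int e^{i\lambda t}f(\lambda)\dd\lambda$. We denote by $\theta^-(f)$ and $\theta^+(f)$ the lower and upper limits of
\[
-\frac1T\log\p\big(U_f(t)\in\W\text{ for all }t\in[0,T]\big),\qquad T\to\infty,
\]
and we write $\theta(f)$ when they coincide.

The Lamperti transform $e^{-Ht}B_H(e^t)$ is a process of this kind. Its covariance is
\[
r_H(t)=\cosh(Ht)-\half|2\sinh(t/2)|^{2H},
\]
which is positive and decays exponentially. For $\re z>H$, the Laplace transform of $r_H$ equals
\[
\frac12\Big[\frac1{z+H}+\frac1{z-H}-\frac{\Gamma(z-H)\Gamma(2H+1)}{\Gamma(z+H+1)}\Big].
\]
Continuing it to $z=\pm i\lambda$ and applying the reflection formula, we obtain the spectral density
\begin{equation}\label{eq:fH}
f_H(\lambda)=\frac1\pi\,\Gamma(2H+1)\sin(\pi H)\cosh(\pi\lambda)\,|\Gamma(i\lambda-H)|^2.
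\end{equation}
In particular,
\[
f_{1/2}(\lambda)=\frac1{\frac14+\lambda^2},\qquad d_H:=f_H(0)=\int_\R r_H(t)\dd t=\frac{2\Gamma(2H)\Gamma(1-H)}{\Gamma(1+H)}.
\]
By Stirling's formula, $f_H(\lambda)\asymp(1+|\lambda|)^{-1-2H}$ locally uniformly in $H$, and $\frac{\partial}{\partial\lambda}\log f_H$ is bounded. The following proposition is proved in Appendix~\ref{app:proofs}.

\begin{proposition}\label{prop:exist}
Let $H\in(0,1)$ and $\Theta\in(0,2\pi)$.
\begin{itemize}
\item[(i)] If $f$ is even, $f(\lambda)\asymp(1+|\lambda|)^{-1-2H}$, and $\log f$ is uniformly continuous, then $\theta(f)$ exists and is finite.
\item[(ii)] For every $x$ in the interior of $\mathcal K$, Eq.~\eqref{eq:def_theta} holds with $\theta(H,\Theta)=\theta(f_H)$.
\end{itemize}
\end{proposition}

Next we turn to the Brownian case. The process $X:=U_{f_{1/2}}$ is the Ornstein--Uhlenbeck process ${\rm d}X=-\half X\dd t+{\rm d}W$, where $W$ is a planar Wiener process. It is reversible with respect to the standard Gaussian measure $\gamma$. Let $S_t$ be its semigroup, killed on leaving $\W$, acting on $L^2(\W,\gamma)$. Separation of variables gives an orthonormal basis of eigenfunctions,
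\[
e_{j,n}(re^{i\alpha})=2\sqrt p\,\sin(jp\alpha)\Big(\frac{n!}{\Gamma(n+jp+1)}\Big)^{1/2}u^{jp/2}L_n^{jp}(u),\qquad u=\frac{r^2}2,
\]
where $j\ge1$, $n\ge0$ and $L_n^\nu$ are the Laguerre polynomials. They satisfy
\[
e^{pt/2}S_te_{j,n}=e^{-\mu_{j,n}t}e_{j,n},\qquad \mu_{j,n}:=\half(j-1)p+n.
\]
The ground state $e_0:=e_{1,0}$ is positive, and all other $\mu_{j,n}$ are at least $\min\{1,p/2\}$. Therefore
\begin{equation}\label{eq:OU}
\|S_t\|=e^{-pt/2},\qquad \langle1,e_0\rangle^2e^{-pt/2}\le\p(X\in\W\text{ on }[0,t])\le e^{-pt/2}.
\end{equation}
The stationary process conditioned to stay in $\W$ forever is the Doob transform by $e_0$. The expected scalar product of its positions at two times a distance $t$ apart is
\begin{equation}\label{eq:G}
G(t):=e^{pt/2}\sum_{l=1}^2\big\langle x_le_0,S_t(x_le_0)\big\rangle=\sum_{j,n}a_{j,n}e^{-\mu_{j,n}t},\qquad a_{j,n}:=\sum_{l=1}^2\langle x_le_0,e_{j,n}\rangle^2,
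\end{equation}
where $x_1,x_2$ are the coordinate functions. To describe the weights $a_{j,n}$, put
\[
A_j:=2+2(-1)^j\cos\Theta,\qquad \Delta(\nu):=\big(\nu^2-(p-1)^2\big)\big(\nu^2-(p+1)^2\big).
\]

\begin{proposition}\label{prop:a}
Let $p\ne1$. With $\nu:=jp$, $\mu:=\half(\nu-p)$ and $s:=\half(\nu+p-1)$,
\begin{equation}\label{eq:a}
a_{j,n}=\frac{16p^4\nu^2A_j}{\pi^2\Delta(\nu)^2}\cdot\frac{2\Gamma(s+2)^2}{\Gamma(p+1)\Gamma(\nu+1)}\cdot\frac{(\mu-\half)_n^2}{n!\,(\nu+1)_n}.
\end{equation}
Moreover, $\sum_{j,n}a_{j,n}(1+\mu_{j,n})^{9/4}<\infty$.
\end{proposition}

The proof is in Appendix~\ref{app:proofs}. We close this section with the facts about Gaussian processes that we use. Here $Z$ is a continuous centered Gaussian process on a compact set. For (G1) and (G2) see \cite{Bog98}.
\begin{itemize}
\item[(G1)] (Borell--TIS.) If $M=\sup Z$ and all variances are at most $\sigma^2$, then $\p(M>\e M+u)\le e^{-u^2/(2\sigma^2)}$ for $u>0$. Hence $\e\exp\{(1-\eta)(M-\e M)_+^2/(2\sigma^2)\}\le1/\eta$ for $\eta\in(0,1)$.
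\item[(G2)] (Anderson; Cameron--Martin.) If $A$ is a closed symmetric convex set of paths, then $\p(Z+\varphi\in A)\le\p(Z\in A)$ for every continuous $\varphi$. If $\varphi$ has Cameron--Martin norm $\|\varphi\|$, then $\p(Z+\varphi\in A)\ge e^{-\|\varphi\|^2/2}\p(Z\in A)$.
\item[(G3)] (Royen \cite{Roy14}.) For closed symmetric convex sets $A,A'$ we have $\p(Z\in A\cap A')\ge\p(Z\in A)\p(Z\in A')$.
\item[(G4)] (Nelson \cite{Nel73}.) If $e^{-t/2}\le\half$, then $\e|w(X(0))u(X(t))|\le\|w\|_{L^{3/2}(\gamma)}\|u\|_{L^{3/2}(\gamma)}$.
\item[(G5)] (Li \& Linde \cite{LL98}.) Write a one-dimensional fBm in the Mandelbrot--van Ness form $b_H(t)=c_H\int_{-\infty}^t[(t-s)^{H-1/2}-(-s)_+^{H-1/2}]\dd w(s)$, with $w$ a Wiener process. Put $\tilde b_H(t):=c_H\int_0^t(t-s)^{H-1/2}\dd w(s)$. There is a constant $\kappa_H\in(0,\infty)$, the \emph{small ball constant}, such that
\[
\lim_{\ep\to0}\ep^{1/H}\log\p\Big(\sup_{[0,1]}|b_H|\le\ep\Big)=\lim_{\ep\to0}\ep^{1/H}\log\p\Big(\sup_{[0,1]}|\tilde b_H|\le\ep\Big)=-\kappa_H.
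\]
\end{itemize}

\section{Main results}\label{s:main}

For $y>0$ define
\[
E_p(y):=\frac{\cosh(\pi y/p)+\cos(\pi/p)}{\sinh(\pi y/p)}\cdot\frac{\sinh(\pi y)}{\cosh(\pi y)+\cos(\pi p)}.
\]
Put $\mathcal R(p):=(1-p)^2$ for $p<1$, and for $p\ge1$ put
\[
\mathcal R(p):=\frac{p^2}{\pi}\sum_{1\le m<(p-1)/2}\frac{(p-1-2m)^2}{m(m+1)(p-m)(p-m-1)}\cdot\frac{\sin(m\Theta)\sin((m+1)\Theta)}{\sin((2m+1)\Theta)}.
\]
All terms of this sum are positive, and the sum is empty when $1\le p\le3$.

\begin{theorem}\label{thm:derivative}
If $\Theta\in(0,2\pi)$ and $p=\pi/\Theta$, then
\[
\theta(H,\Theta)=\frac p2+D(p)\,(H-\half)+o(H-\half),\qquad H\to\half,
\]
where
\begin{equation}\label{eq:D}
D(p)=-p-\mathcal R(p)-\frac{4p^2}{\pi}\int_0^\infty\frac{y^2\,(E_p(y)-1)}{(y^2+(p-1)^2)(y^2+(p+1)^2)}\dd y.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:narrow}
If $H\in(0,1)$, then
\[
\theta(H,\Theta)\sim\frac{2H+1}{2d_H}\Big(\frac{\kappa_Hd_H}{H}\Big)^{\frac{2H}{2H+1}}\Big(\frac2\Theta\Big)^{\frac2{2H+1}},\qquad\Theta\to0.
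\]
\end{theorem}

Both statements agree with the known cases. Indeed $E_1\equiv E_2\equiv1$, so that $D(1)=-1$ and $D(2)=-2$. Also $d_{1/2}=4$ and $\kappa_{1/2}=\pi^2/8$, so that Theorem~\ref{thm:narrow} returns $\pi/(2\Theta)$ at $H=\half$.

We sketch the argument for Theorem~\ref{thm:derivative} here; the details are in Section~\ref{s:proofs}.

{\it Outline of the proof of Theorem~\ref{thm:derivative}.} If the processes $U_{f_H}$ are driven by the same noise, then $U_{f_H}$ is, to first order, $X$ plus $H-\half$ times a stationary derivative field. This field is slightly rougher than $X$, and the laws for different $H$ are mutually singular. We show, however, that the exponent is Lipschitz with respect to the size of a coupled perturbation. So the derivative field may be replaced by a smooth moving average $k*X$ of the past. The law of $X+\ep\,k*X$ has a Girsanov density, whose logarithm is, after an integration by parts and to first order, a quadratic Riemann integral of $X$. The first-order change of the exponent comes from the mean of this integral under the \emph{unperturbed} conditioned law, and equals $\ep\int(k''-k/4)G$. Letting $k*X$ approach the derivative field gives
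\begin{equation}\label{eq:Dseries}
D(p)=-\sum_{j,n}a_{j,n}\big(\mu_{j,n}^2-\tfrac14\big)\big(\psi(\mu_{j,n}+\tfrac32)-\psi(2)\big).
\end{equation}
The sum over $n$ is a Gauss hypergeometric sum, and the sum over $j$ is a sum of residues. \hfill$\Box$

\medskip
Formula \eqref{eq:JCM} would require $D(p)=-p$. The sign of $D(p)+p$ can be determined for every $p$, which gives the first part of the next corollary. The second part is immediate from Theorem~\ref{thm:narrow}.

\begin{corollary}\label{cor:false}
Let $\delta(H,\Theta):=\theta(H,\Theta)-\pi(1-H)/\Theta$.
\begin{itemize}
\item[(i)] We have $D(p)>-p$ if $\Theta\in(\frac\pi2,\pi)$, and $D(p)<-p$ if $\Theta\in(0,\frac\pi2)\cup(\pi,2\pi)$. Consequently, for each $\Theta\notin\{\frac\pi2,\pi\}$ we have $\delta(H,\Theta)\ne0$ for all $H\neq\half$ sufficiently close to $\half$.
\item[(ii)] For each $H<\half$ we have $\delta(H,\Theta)\to+\infty$ as $\Theta\to0$. For each $H>\half$ we have $\delta(H,\Theta)\to-\infty$ as $\Theta\to0$.
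\end{itemize}
\end{corollary}

For the two three-particle problems the integral in \eqref{eq:D} has a closed form.

\begin{corollary}\label{cor:three}
Let $Z_1,Z_2,Z_3$ be independent one-dimensional fBms started from points $z_1<z_2<z_3$. Then, as $T\to\infty$,
\begin{itemize}
\item[(i)] $\p(Z_1<Z_2<Z_3\text{ on }[0,T])=T^{-\theta(H,\pi/3)+o(1)}$, and
\[
\frac{\partial}{\partial H}\theta(H,\tfrac\pi3)\Big|_{H=1/2}=1-\frac{9\,(4\psi'(\frac13)-3)}{8\pi^2}\approx-3.261;
\]
\item[(ii)] $\p(\max\{Z_1,Z_2\}<Z_3\text{ on }[0,T])=T^{-\theta(H,2\pi/3)+o(1)}$, and
\[
\frac{\partial}{\partial H}\theta(H,\tfrac{2\pi}3)\Big|_{H=1/2}=-\frac74+\frac{9\,(2\psi'(\frac13)-15)}{16\pi^2}\approx-1.454.
\]
\end{itemize}
\end{corollary}

Corollary~\ref{cor:false}(i) and Corollary~\ref{cor:three} are proved in Appendix~\ref{app:calc}.

\begin{remark}
The slopes predicted by \eqref{eq:JCM} in Corollary~\ref{cor:three} are $-3$ and $-\frac32$. They are close to the true ones, which may explain why the formula fits simulations. The discrepancy is larger for wide wedges: since $E_{1/2}\equiv1$, we have $D(p)\to-\frac34$ as $\Theta\uparrow2\pi$, against the predicted $-\half$. Our results do not cover the slit plane $\Theta=2\pi$ itself. Nor do they exclude that $\delta(H,\Theta)$ vanishes at some further pairs with $H$ far from $\half$ and $\Theta$ not small.
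\end{remark}

\section{The coupled stationary field}\label{s:coupling}

Given a planar white noise, the process $U_f$ can be realized as its convolution with the inverse Fourier transform of $\sqrt f$. This couples all the processes $U_f$, and it is linear in $\sqrt f$. It takes the place of the Mandelbrot--van Ness coupling in \cite{BDR22}. For $\beta>\half$ we measure perturbations in the norm
\[
\|b\|_\beta:=\sup_{\lambda\in\R}\,(1+\lambda^2)^{\beta/2}|b(\lambda)|.
\]
For $c_0>0$, let $\mathcal F(\beta,c_0)$ be the set of even continuous functions $f$ such that $\|\sqrt f\|_\beta<\infty$ and $f(\lambda)\ge2c_0(1+\lambda^2)^{-2}$. For such $f$ the process $U_f$ has continuous paths.

\begin{proposition}\label{prop:lipschitz}
There is a constant $C_*=C_*(\beta,c_0,\Theta)$ such that for all $f_1,f_2\in\mathcal F(\beta,c_0)$,
\[
1+\theta^\pm(f_2)\le\exp\big\{C_*\|\sqrt{f_1}-\sqrt{f_2}\|_\beta\big\}\,\big(1+\theta^\pm(f_1)\big).
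\]
\end{proposition}

We need an exponential moment bound. For a continuous path $y$ and an integer $T\ge1$, put
\[
M_j(y):=\sup_{[j,j+1]}|y|,\qquad N_T(y)^2:=\sum_{j=0}^{T-1}M_j(y)^2.
\]

\begin{lemma}\label{lem:N}
There are $c_1,C>0$, depending only on $\beta$, with the following property. If $f(\lambda)\le\delta^2(1+\lambda^2)^{-\beta}$, then $\e\exp\{c_1\delta^{-2}N_T(U_f)^2\}\le e^{CT}$ for all $T\ge1$.
\end{lemma}

\begin{proof}
Let $V$ have spectral density $(1+\lambda^2)^{-\beta}$. Then $\delta V$ has the law of $U_f$ plus an independent centered process. By Jensen's inequality it is enough to treat $V$, with $\delta=1$.

The covariance $r$ of $V$ is continuous and decays exponentially. The variable $N_T(V)$ is the supremum of $\sum_jz_j\cdot V(t_j)$ over $t_j\in[j,j+1]$ and $z_j\in\R^2$ with $\sum_j|z_j|^2\le1$. Each such sum has variance at most
\[
\sigma^2:=\sum_{j\in\Z}\sup_{|t-j|\le1}|r(t)|<\infty.
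\]
Also $(\e N_T)^2\le T\,\e M_0^2$. Since $N_T^2\le2(\e N_T)^2+2(N_T-\e N_T)_+^2$, the claim follows from (G1) with $\eta=\half$ and $c_1=1/(8\sigma^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lipschitz}]
Put $\delta:=\|\sqrt{f_1}-\sqrt{f_2}\|_\beta$, which we may assume positive, and $f_*:=c_0(1+\lambda^2)^{-2}$. Write $U_{f_i}=V_i+\xi$, where $\xi$ has spectral density $f_*$, and $V_1,V_2$ have spectral densities $f_1-f_*$, $f_2-f_*$. We build $V_1$ and $V_2$ from one white noise, independent of $\xi$. Since $f_i\ge2f_*$, the spectral density of $R:=V_1-V_2$ satisfies
\begin{equation}\label{eq:R}
\big(\sqrt{f_1-f_*}-\sqrt{f_2-f_*}\big)^2\le2\big(\sqrt{f_1}-\sqrt{f_2}\big)^2\le2\delta^2(1+\lambda^2)^{-\beta}.
\end{equation}

Fix a smooth function $\chi\ge0$ supported in $[-1,2]$ and equal to $1$ on $[0,1]$. Let
\[
\varphi(t):=c_\Theta\,v\sum_{j=0}^{T-1}M_j(R)\,\chi(t-j).
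\]
Let $A$ be the set of paths which stay in $\W$ on $[0,T]$. By \eqref{eq:shift}, $U_{f_1}\in A$ implies $U_{f_2}+\varphi\in A$.

The function $\varphi$ is independent of $\xi$. Its norm in the Cameron--Martin space of $\xi$ satisfies
\[
\|\varphi\|^2=c_0^{-1}\int|\varphi-\varphi''|^2\dd t\le CN_T(R)^2.
\]
We apply the Cameron--Martin formula conditionally on $(V_1,V_2)$, and then H\"older's inequality. Writing $\langle\varphi,\xi\rangle$ for the Gaussian linear functional associated with $\varphi$, we get for $\eta\in(0,1)$
\begin{align*}
\p(U_{f_1}\in A)&\le\e\big[e^{\langle\varphi,\xi\rangle-\|\varphi\|^2/2};\,U_{f_2}\in A\big]\\
&\le\p(U_{f_2}\in A)^{1-\eta}\,\Big(\e\exp\big\{C\eta^{-2}N_T(R)^2\big\}\Big)^{\eta}.
\end{align*}
Take $\eta=C'\delta$ with $C'$ a sufficiently large constant. By \eqref{eq:R} and Lemma~\ref{lem:N}, the last factor is at most $e^{C\eta T}$. Thus, for a suitable $C_*$ and all $\delta<1/C_*$,
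\[
1+\theta^\pm(f_1)\ge(1-C_*\delta)\big(1+\theta^\pm(f_2)\big).
\]
The squares of convex combinations of $\sqrt{f_1}$ and $\sqrt{f_2}$ belong to $\mathcal F(\beta,c_0)$. So we may cut the segment between $\sqrt{f_1}$ and $\sqrt{f_2}$ into $n$ equal parts, apply the last inequality to each part, and let $n\to\infty$.
\end{proof}

We now identify the derivative of the field at $H=\half$. Let $\mathcal G$ be the Banach space of even continuous functions $g$ with $g(\lambda)=o(|\lambda|^{1/4})$ at infinity, with the norm
\[
\|g\|_{\mathcal G}:=\sup_\lambda\,(1+|\lambda|)^{-1/4}|g(\lambda)|.
\]
Note that $\|g\sqrt{f_{1/2}}\|_{3/4}\le C\|g\|_{\mathcal G}$. For real $k\in C_c^\infty(0,\infty)$ put $\hat k(\lambda):=\int e^{-i\lambda t}k(t)\dd t$ and $g_k:=2\re\hat k$.

\begin{lemma}\label{lem:field}
Let $g_*(\lambda):=2\psi(2)-2\re\psi(\frac32+i\lambda)$.
\begin{itemize}
\item[(i)] We have $g_*\in\mathcal G$ and $\big\|\sqrt{f_{1/2+\ep}}-(1+\frac\ep2g_*)\sqrt{f_{1/2}}\big\|_{3/4}=O(\ep^2)$ as $\ep\to0$.
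\item[(ii)] The functions $g_k$ are dense in $\mathcal G$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:fH},
\[
\frac{\partial}{\partial H}\log f_H(\lambda)=2\psi(2H+1)+\pi\cot(\pi H)-2\re\psi(i\lambda-H).
\]
At $H=\half$ this equals $g_*$, because $\re\psi(i\lambda-\half)=\re\psi(i\lambda+\frac32)$. Uniformly in $H\in[\frac13,\frac23]$, this derivative is $O(\log(2+|\lambda|))$ and the second derivative is bounded. Hence
\[
\Big|\frac{\partial^2}{\partial H^2}\sqrt{f_H(\lambda)}\Big|\le C(1+|\lambda|)^{-5/6}\log^2(2+|\lambda|),
\]
and Taylor's formula applies.

(ii) A continuous linear functional on $\mathcal G$ is given by a finite even signed measure. If it annihilates every $g_k$, then the Fourier transform of this measure vanishes on $(0,\infty)$. By symmetry and continuity it vanishes everywhere, so the measure is zero. The Hahn--Banach theorem gives the claim.
\end{proof}

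\section{Proofs of Theorem~\ref{thm:derivative} and Theorem~\ref{thm:narrow}}\label{s:proofs}

We begin by differentiating the exponent in the smooth directions $g_k$.

\begin{proposition}\label{prop:smooth}
For real $k\in C_c^\infty(0,\infty)$, as $\ep\to0$,
\[
\theta\big(|1+\ep\hat k|^2f_{1/2}\big)=\frac p2+\ep m+O(\ep^2),\qquad m:=\int_0^\infty\big(k''(t)-\tfrac14k(t)\big)G(t)\dd t.
\]
\end{proposition}

\begin{proof}
For small $\ep$ the exponent exists by Proposition~\ref{prop:exist}(i). Choose $L\ge2$ such that $k$ is supported in $(0,L)$. We let $T\to\infty$ along the values $T=(n+2)L$. Constants may depend on $k$ and $\Theta$, but not on $\ep$ or $T$. Write $(k*y)(t):=\int_0^tk(t-s)y(s)\dd s$ and
\[
k_1:=k'+\half k,\qquad k_2:=k''-\tfrac14k,\qquad F_t:=X(t)\cdot(k_2*X)(t).
\]

{\bf Change of measure.} On $[L,\infty)$, the process $Y:=X+\ep\,k*X$ is stationary with spectral density $|1+\ep\hat k|^2f_{1/2}$. It satisfies $Y(0)=X(0)$ and
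\[
{\rm d}Y=\big(-\half Y+\ep\,k_1*X\big)\dd t+{\rm d}W.
\]
If $|\ep|\|k\|_{L^1}\le\half$, a Neumann series expresses $X$ in terms of $Y$ and gives $\ep\,k_1*X=u(Y)$, where
\[
u(y):=\ep\,k_1*y+\ep^2h_\ep*y,\qquad\|h_\ep\|_{L^1}\le C.
\]
This drift is non-anticipating and linear. By Girsanov's theorem \cite[Section~3.5]{KS91}, the law of $Y$ on $[0,T]$ has a density with respect to the law of $X$, whose logarithm is
\[
\ep\int_0^T(k_1*X)\cdot{\rm d}W+\rho_T,\qquad \rho_T:=\ep^2\int_0^T(h_\ep*X)\cdot{\rm d}W-\frac12\int_0^T|u(X)|^2\dd t.
\]
We substitute ${\rm d}W={\rm d}X+\half X\dd t$ and integrate by parts, as in the Paley--Wiener--Zygmund representation of \cite{BDR22}. Since $k_1'-\half k_1=k_2$,
\[
\int_0^T(k_1*X)\cdot{\rm d}W=X(T)\cdot(k_1*X)(T)-\int_0^TF_t\dd t.
\]
Let $A_T:=\{X\in\W\text{ on }[L,T]\}$, and let $\e_T$ denote expectation conditionally on $A_T$. We have shown that
\begin{equation}\label{eq:girsanov}
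\p(Y\in\W\text{ on }[L,T])=\p(A_T)\,e^{-\ep m(T-2L)}\,\e_Te^{Z_1+Z_2+Z_3+Z_4},
\end{equation}
where
\begin{align*}
Z_1&:=\rho_T,& Z_2&:=-\ep\int_0^{2L}F_t\dd t,\\
Z_3&:=\ep\,X(T)\cdot(k_1*X)(T),& Z_4&:=-\ep\int_{2L}^T(F_t-m)\dd t.
\end{align*}
It suffices to prove that for all small $\ep$,
\begin{equation}\label{eq:Zi}
\e_Te^{\pm4Z_i}\le Ce^{C\ep^2T},\qquad i=1,\dots,4.
\end{equation}
Indeed, with $Z:=\sum_iZ_i$, H\"older's inequality then gives $\e_Te^{\pm Z}\le Ce^{C\ep^2T}$. Since $\e_Te^{Z}\ge1/\e_Te^{-Z}$, the proposition follows from \eqref{eq:girsanov} and \eqref{eq:OU}.

{\bf Proof of Eq.~\eqref{eq:Zi} for $i=1$.} The covariance operator of $X$ on $L^2([0,T];\R^2)$ has norm at most $4$ and trace $2T$. Hence $\e\exp\{c\int_0^T|X|^2\dd t\}\le e^{CT}$ for a small $c>0$. A continuous local martingale $M$ with $M_0=0$ satisfies $\e e^{M_T}\le(\e e^{2\langle M\rangle_T})^{1/2}$. Combining these facts with Young's convolution inequality, we find $c_2>0$ such that
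\[
\e\exp\{\pm c_2\rho_T/\ep^2\}\le e^{CT}.
\]
By \eqref{eq:OU} the same bound holds for $\e_T$, with a larger $C$. For $4\ep^2\le c_2$, Jensen's inequality gives \eqref{eq:Zi}.

{\bf Proof of Eq.~\eqref{eq:Zi} for $i=2,3$.} By the Markov property,
\[
\p\big(A_T\mid X(t),\,t\le2L\big)\le(S_{T-2L}1)(X(2L)).
\]
So by \eqref{eq:OU}, the conditional law of $X|_{[0,2L]}$ given $A_T$ has a density with respect to its unconditional law which is bounded in $L^2$, uniformly in $T$. By reversibility the same holds for $X|_{[T-L,T]}$. Now $|Z_2|$ and $|Z_3|$ are at most $C|\ep|\sup|X|^2$, with the supremum taken over these two intervals respectively. The Cauchy--Schwarz inequality and (G1) show that the expectations in \eqref{eq:Zi} are bounded.

{\bf Proof of Eq.~\eqref{eq:Zi} for $i=4$.} For small $\zeta\in\R$, define an operator on $L^2(\W,\gamma)$ by
\[
(K_\zeta w)(x):=e^{pL/2}\,\e\big[e^{\zeta(F_L-m)}w(X(L));\ X\in\W\text{ on }[0,L]\ \big|\ X(0)=x\big].
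\]
Then $K_0=e^{pL/2}S_L$ is self-adjoint, it fixes $e_0$, and it has norm $\varrho<1$ on the orthogonal complement of $e_0$. By H\"older's inequality and (G4), applied to $|w_1|^{4/3}$ and $|w_2|^{4/3}$,
\begin{align*}
|\langle w_1,(K_\zeta-K_0)w_2\rangle|&\le e^{pL/2}\,\big\|e^{\zeta(F_L-m)}-1\big\|_4\,\big\|w_1(X(0))\,w_2(X(L))\big\|_{4/3}\\
&\le C|\zeta|\,\|w_1\|_2\|w_2\|_2.
\end{align*}
By the Markov property and \eqref{eq:G},
\[
e^{pL/2}\,\e\big[e_0(X(0))\,F_L\,e_0(X(L));\ X\in\W\text{ on }[0,L]\big]=\int_0^Lk_2(t)G(t)\dd t=m.
\]
Hence the linear term in the expansion of $\langle e_0,K_\zeta e_0\rangle$ vanishes, and $\langle e_0,K_\zeta e_0\rangle=1+O(\zeta^2)$. Decompose $K_\zeta$ into blocks along $e_0$ and its orthogonal complement. The diagonal blocks have norms $1+O(\zeta^2)$ and $\varrho+O(\zeta)$, and the other two have norms $O(\zeta)$. It follows that
\[
\|K_\zeta\|\le1+C\zeta^2.
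\]

Finally, write
\[
\int_{2L}^T(F_t-m)\dd t=\int_0^L\sum_{l=0}^{n-1}\big(F_{(l+2)L+s}-m\big)\dd s.
\]
For fixed $s$, the terms of the sum depend on $X$ over consecutive intervals of length $L$. With $\zeta=\mp4\ep L$, Jensen's inequality and the Markov property give
\[
\e\big[e^{\pm4Z_4};A_T\big]\le\frac{e^{-pnL/2}}{L}\int_0^L\big\langle S_s1,K_\zeta^nS_{L-s}1\big\rangle\dd s\le e^{-pnL/2}(1+C\zeta^2)^n.
\]
Dividing by $\p(A_T)$ and using \eqref{eq:OU} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:derivative}}
For $p=1$ the statement follows from \cite{Mol99}, so let $p\ne1$. For $g\in\mathcal G$ and $\mu>0$, let
\[
P_\mu g:=\frac1\pi\int_\R\frac{\mu\,g(\lambda)}{\mu^2+\lambda^2}\dd\lambda
\]
be the Poisson integral of $g$, and let $P_0g:=g(0)$. Define
\begin{equation}\label{eq:Lambda}
\Lambda(g):=\frac12\sum_{j,n}a_{j,n}\big(\mu_{j,n}^2-\tfrac14\big)P_{\mu_{j,n}}g.
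\end{equation}
Since $|P_\mu g|\le C(1+\mu)^{1/4}\|g\|_{\mathcal G}$, Proposition~\ref{prop:a} shows that $\Lambda$ is a bounded linear functional on $\mathcal G$.

We have $P_\mu g_k=2\int k(t)e^{-\mu t}\dd t$. Inserting the series \eqref{eq:G} into the definition of $m$ and integrating each term by parts twice, we find that the constant in Proposition~\ref{prop:smooth} is $m=\Lambda(g_k)$.

Fix $k$ and put $\tilde f_\ep:=|1+\ep\hat k|^2f_{1/2}$. For all small $\ep$, both $\tilde f_\ep$ and $f_{1/2+\ep}$ lie in $\mathcal F(\frac34,c_0)$, with $c_0$ independent of $k$. Since $|1+\ep\hat k|=1+\frac\ep2g_k+O(\ep^2)$ uniformly in $\lambda$, Lemma~\ref{lem:field}(i) gives
\[
\Big\|\sqrt{f_{1/2+\ep}}-\sqrt{\tilde f_\ep}\Big\|_{3/4}\le C|\ep|\,\|g_*-g_k\|_{\mathcal G}+O(\ep^2),
\]
where $C$ does not depend on $k$. By Propositions~\ref{prop:lipschitz} and~\ref{prop:smooth} and the boundedness of $\Lambda$,
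\[
\limsup_{\ep\to0}\Big|\frac{\theta(f_{1/2+\ep})-p/2}{\ep}-\Lambda(g_*)\Big|\le C\|g_*-g_k\|_{\mathcal G},
\]
again with $C$ independent of $k$. By Lemma~\ref{lem:field}(ii), the right-hand side can be made arbitrarily small. So the derivative exists and equals $\Lambda(g_*)$.

The function $z\mapsto\psi(\frac32+z)$ is analytic in the closed right half-plane and grows logarithmically there. Therefore $P_\mu g_*=2\psi(2)-2\psi(\mu+\frac32)$, and $\Lambda(g_*)$ is the series in \eqref{eq:Dseries}. Lemma~\ref{lem:sum} in Appendix~\ref{app:calc} shows that this series equals \eqref{eq:D}. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:narrow}}
Let $\Theta<\pi$ and $a:=\tan(\Theta/2)$. After a rotation, $\W=\{|x_2|<ax_1\}$. Let $U_1,U_2$ be the coordinates of the Lamperti transform of $B_H$, and let $A_T:=\{|U_2|<aU_1\text{ on }[0,T]\}$. Put $q:=1/(2H+1)$. We have
\[
J:=\min_{\rho>0}\Big\{\frac{\rho^2}{2d_H}+\kappa_H\rho^{-1/H}\Big\}=\frac{2H+1}{2d_H}\Big(\frac{\kappa_Hd_H}{H}\Big)^{2Hq},
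\]
so we have to show that $a^{2q}\theta(H,\Theta)\to J$ as $a\to0$. Fix $\eta\in(0,\frac13)$ and $\ell>0$.

{\bf Upper bound.} Fix $\rho>0$ and put $z:=\rho a^{-q}$. Let
\[
\varphi(t):=\frac z{d_H}\int_{-b}^{T+b}r_H(t-s)\dd s.
\]
For $b=b(\eta)$ large enough, $\varphi\ge(1-\eta)z$ on $[0,T]$. The squared Cameron--Martin norm of $\varphi$ is at most $z^2(T+2b)/d_H$. The event $A_T$ occurs if $|U_1-\varphi|\le\eta z$ and $|U_2|\le\ep:=(1-3\eta)az$ on $[0,T]$. By (G2) and (G3),
\[
\theta(H,\Theta)\le\frac{z^2}{2d_H}-\log\p\Big(\sup_{[0,1]}|U_1|\le\eta z\Big)-\frac1\ell\log\p\Big(\sup_{[0,\ell]}|U_2|\le\ep\Big).
\]
As $a\to0$ we have $z\to\infty$, so the middle term tends to $0$. For the last term, (G3) and stationarity of increments give
\begin{align*}
\p\Big(\sup_{[0,\ell]}|U_2|\le\ep\Big)&\ge\p\Big(\sup_{[1,e^\ell]}|b_H|\le\ep\Big)\\
&\ge\p\big(|b_H(1)|\le\eta\ep\big)\,\p\Big(\sup_{[0,e^\ell-1]}|b_H|\le(1-\eta)\ep\Big).
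\end{align*}
Since $\ep\to0$ and $(az)^{-1/H}=\rho^{-1/H}a^{-2q}$, self-similarity and (G5) yield
\[
\limsup_{a\to0}a^{2q}\theta(H,\Theta)\le\frac{\rho^2}{2d_H}+\frac{e^\ell-1}{\ell}\,\kappa_H\big((1-\eta)(1-3\eta)\rho\big)^{-1/H}.
\]
Now let $\eta,\ell\to0$ and minimize over $\rho$.

{\bf Lower bound.} Let $T=n\ell$, and put
\[
m_j:=\sup_{[j\ell,(j+1)\ell]}U_1,\qquad M:=\frac1n\sum_{j=0}^{n-1}m_j.
\]
On $A_T$, every $m_j$ is positive, and the second coordinate of $B_H$ is bounded in absolute value by $am_je^{H(j+1)\ell}$ on $[e^{j\ell},e^{(j+1)\ell}]$. On that interval this coordinate is the sum of two parts. One is determined by the driving noise up to time $e^{j\ell}$. The other is an independent copy of $\tilde b_H(\cdot-e^{j\ell})$. By successive conditioning, (G2) and self-similarity,
\[
\p(A_T\mid U_1)\le\prod_{j=0}^{n-1}Q\big(am_j(1-e^{-\ell})^{-H}\big),\qquad Q(\ep):=\p\Big(\sup_{[0,1]}|\tilde b_H|\le\ep\Big).
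\]
By (G5), there is $C_\eta$ such that $-\log Q(\ep)\ge(1-\eta)\kappa_H\ep^{-1/H}-C_\eta$ for all $\ep>0$. Put $\kappa:=(1-\eta)\kappa_H(1-e^{-\ell})/\ell$. By convexity of $x\mapsto x^{-1/H}$,
\begin{equation}\label{eq:narrow_lower}
\p(A_T)\le e^{C_\eta n}\,\e\big[\exp\{-T\kappa(aM)^{-1/H}\};\ M>0\big].
\end{equation}

The variable $M$ is the supremum of the averages $\frac1n\sum_jU_1(t_j)$ over $t_j\in[j\ell,(j+1)\ell]$. Their variances are at most $\sigma_\ell^2/T$, where
\[
\sigma_\ell^2:=\ell\sum_{j\in\Z}\sup_{|t-j\ell|\le\ell}r_H(t)\longrightarrow d_H\qquad\text{as }\ell\to0.
\]
The mean $\bar m:=\e M=\e m_0$ depends neither on $T$ nor on $a$. Let
\[
J_a:=\inf_{z>0}\Big\{\frac{(z-\bar m)_+^2}{2\sigma_\ell^2}+\kappa(az)^{-1/H}\Big\}.
\]
On $\{M>0\}$ we have $\kappa(aM)^{-1/H}\ge(1-\eta)\big(J_a-(M-\bar m)_+^2/(2\sigma_\ell^2)\big)$. So \eqref{eq:narrow_lower} and (G1) give
\[
\theta(H,\Theta)\ge(1-\eta)J_a-C_\eta/\ell.
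\]
The substitution $z=\rho a^{-q}$ shows that $a^{2q}J_a\to\min_{\rho>0}\{\rho^2/(2\sigma_\ell^2)+\kappa\rho^{-1/H}\}$ as $a\to0$. Letting $\eta,\ell\to0$ completes the proof. \hfill$\Box$

\appendix

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
(i) Take $\beta:=\min\{1,\half+H\}$. For a suitable $c_0$, both $f$ and $f_{1/2}$ lie in $\mathcal F(\beta,c_0)$. So $\theta^+(f)<\infty$ by Proposition~\ref{prop:lipschitz} and \eqref{eq:OU}.

Let $\omega$ be an even probability density in the Schwartz class whose Fourier transform has compact support, and put $f^{(n)}(\lambda):=\int f(\lambda-u/n)\,\omega(u)\dd u$. We have $f(\lambda-u)/f(\lambda)\le C(1+|u|)^3$, and $\log f$ is uniformly continuous. By dominated convergence, $f^{(n)}/f\to1$ uniformly. Hence $\|\sqrt{f^{(n)}}-\sqrt f\|_\beta\to0$.

The covariance of $U_{f^{(n)}}$ vanishes outside some interval $(-l,l)$. If $\pi_T$ is the probability that this process stays in $\W$ on $[0,T]$, then $\pi_{T+l+T'}\le\pi_T\pi_{T'}$. By subadditivity, $\theta^-(f^{(n)})=\theta^+(f^{(n)})$. Proposition~\ref{prop:lipschitz} now gives $\theta^-(f)=\theta^+(f)$.

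(ii) Since $\W$ is a cone, for $0<s<T$ the probability that $B_H\in\W$ on $[s,T]$ equals the probability that $U_{f_H}\in\W$ on $[0,\log(T/s)]$.

For the lower bound on $\p(\tau_x>T)$, take $s:=(\log T)^{-1/H}$. As $x+\W\subset\W$,
\[
\p(\tau_x>T)\ge\p\big(B_H\in\W\text{ on }[s,T]\big)-\p\Big(\sup_{[0,s]}|B_H|\ge{\rm dist}(x,\partial\W)\Big).
\]
The first term is $T^{-\theta(f_H)+o(1)}$. By self-similarity and (G1), the second is at most $e^{-c\log^2T}$ for large $T$.

For the upper bound, let $\varphi(t):=c_\Theta|x|\,(1+t^{2H}-|t-1|^{2H})\,v$. This is a multiple of the covariance of $B_H(t)$ with $v\cdot B_H(1)$, so it lies in the Cameron--Martin space. For $t\ge1$ we have $|\varphi(t)|\ge c_\Theta|x|$. By \eqref{eq:shift}, the Cameron--Martin formula and H\"older's inequality, for every $\eta\in(0,1)$,
\[
\p(\tau_x>T)\le\p\big(B_H+\varphi\in\W\text{ on }[1,T]\big)\le C_\eta\,\p\big(B_H\in\W\text{ on }[1,T]\big)^{1-\eta}.
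\]
Letting $T\to\infty$ and then $\eta\to0$ completes the proof.
\end{proof}

We shall use Gauss' formula
\begin{equation}\label{eq:gauss}
\sum_{n\ge0}\frac{(a)_n(b)_n}{n!\,(c)_n}=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)},\qquad c>0,\quad c>a+b.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:a}]
We have $a_{j,n}=|\int_\W re^{i\alpha}e_0e_{j,n}\dd\gamma|^2$ and ${\rm d}\gamma=\frac1{2\pi}e^{-u}\dd u\dd\alpha$. So $a_{j,n}$ is a product of an angular and a radial factor.

Note that $\Delta(\nu)=((\nu-p)^2-1)((\nu+p)^2-1)$, which is nonzero at $\nu=jp$ because $p>\half$ and $p\neq1$. Writing the product of sines as a difference of cosines, we get
\[
\frac{2p}{\pi}\int_0^\Theta e^{i\alpha}\sin(p\alpha)\sin(\nu\alpha)\dd\alpha=\frac{4ip^2\nu}{\pi\Delta(\nu)}\big((-1)^{j+1}e^{i\Theta}-1\big).
\]
The squared modulus of this number is the first factor in \eqref{eq:a}. The radial integral is
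\[
\Big(\frac{2\,n!}{\Gamma(p+1)\Gamma(n+\nu+1)}\Big)^{1/2}\int_0^\infty u^{s+1}e^{-u}L_n^\nu(u)\dd u.
\]
By \cite[7.414]{GR15}, the last integral equals $\Gamma(s+2)(\mu-\half)_n/n!$. This proves \eqref{eq:a}.

For fixed $j$ we have $a_{j,n}=O(n^{-3-p})$, so $\sum_na_{j,n}(1+\mu_{j,n})^{9/4}$ converges. It remains to bound this sum for large $j$, and we may assume that $\mu\ge1$. For $x\ge1$ we have $(1+x)^{9/4}\le C\,\Gamma(x+\frac74)/\Gamma(x-\half)$. Apply this with $x=\mu+n$, and then use \eqref{eq:gauss} with $(a,b,c)=(\mu+\frac74,\mu-\half,\nu+1)$, for which $c-a-b=p-\frac14>0$. We obtain
\[
\sum_na_{j,n}(1+\mu_{j,n})^{9/4}\le\frac{C\nu^2}{\Delta(\nu)^2}\cdot\frac{\Gamma(\mu+\frac74)}{\Gamma(\mu-\half)}\cdot\frac{\Gamma(s+2)}{\Gamma(s-\frac14)}\le Cj^{-6+9/2},
\]
which is summable in $j$.
\end{proof}

\section{Calculation of the series and integrals}\label{app:calc}

\begin{lemma}\label{lem:sum}
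For $p\ne1$, the right-hand sides of \eqref{eq:Dseries} and \eqref{eq:D} are equal.
\end{lemma}

\begin{proof}
Denote the right-hand side of \eqref{eq:Dseries} by $\Sigma$. We use the notation $\nu,\mu,s$ of Proposition~\ref{prop:a}, and put
\[
\Psi(\nu):=\psi\Big(\frac{\nu-p+3}2\Big)+\psi\Big(\frac{\nu+p-1}2\Big)-\psi(p)-\psi(2).
\]

{\bf The sum over $n$.} We have
\[
(\mu-\half)_n\big((\mu+n)^2-\tfrac14\big)=(\mu^2-\tfrac14)(\mu+\tfrac32)_n.
\]
Take $(a,b,c)=(\mu+\frac32,\mu-\half,\nu+1)$, so that $c-a=s$, $c-b=s+2$ and $c-a-b=p$. Formula \eqref{eq:gauss} and its derivative with respect to $a$ give
\[
\sum_{n\ge0}\frac{(\mu+\frac32)_n(\mu-\half)_n}{n!\,(\nu+1)_n}\big(\psi(\mu+n+\tfrac32)-\psi(2)\big)=\frac{\Gamma(\nu+1)\Gamma(p)}{\Gamma(s)\Gamma(s+2)}\,\Psi(\nu).
\]
Since $\Delta(\nu)=16(\mu^2-\frac14)s(s+1)$, it follows from \eqref{eq:a} that
\begin{equation}\label{eq:single}
\Sigma=-\frac{2p^3}{\pi^2}\sum_{j\ge1}A_j\,\frac{(jp)^2\,\Psi(jp)}{\Delta(jp)}.
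\end{equation}

{\bf The sum over $j$.} For complex $\nu$ let
\[
\Phi(\nu):=\frac{\cos(\nu\Theta)+\cos\Theta}{\sin(\nu\Theta)},\qquad I(\nu):=\frac{\nu^2\,\Phi(\nu)\Psi(\nu)}{\Delta(\nu)}.
\]
The residue of $\Phi$ at $jp$ is $A_j/(2\Theta)$. Hence \eqref{eq:single} reads
\[
\Sigma=-\frac{4p^2}\pi\sum_{j\ge1}\Res_{\nu=jp}I(\nu).
\]
The function $\Phi$ vanishes at $p+1$ and at $|p-1|$, which cancels the zeros of $\Delta$ in the right half-plane. The function $I$ is regular at $0$, where $\Phi$ and $\Psi$ have at most simple poles. So the remaining poles of $I$ in $\{\re\nu\ge0\}$ come from $\Psi$, and they are of two kinds.
\begin{itemize}
\item If $p<1$, there is a pole at $\nu_0=1-p$. There $\Psi$ has residue $-2$, while $\Phi'(\nu_0)=-\Theta$ and $\Delta'(\nu_0)=-8p\nu_0$. So $I$ has residue $-\pi(1-p)/(4p^2)$.
\item If $p>3$, there are poles at $\nu_m=p-1-2m$ for $1\le m<(p-1)/2$. There $\Psi$ has residue $-2$, and
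\begin{gather*}
\Phi(\nu_m)=\frac{2\sin(m\Theta)\sin((m+1)\Theta)}{\sin((2m+1)\Theta)},\\
\Delta(\nu_m)=16m(m+1)(p-m)(p-m-1).
\end{gather*}
These residues of $I$ add up to $-\pi\mathcal R(p)/(4p^2)$.
\end{itemize}
On the half-circles $|\nu|=(N+\half)p$, $\re\nu\ge0$, the function $\Phi$ is bounded and $I(\nu)=O(N^{-2}\log N)$. Thus the sum of all residues in the right half-plane equals $-\frac1{2\pi}\int_\R I(iy)\dd y$.

On the imaginary axis,
\[
\Phi(iy)=-i\,\frac{\cosh(y\Theta)+\cos\Theta}{\sinh(y\Theta)}
\]
is odd in $y$, so only the odd part $i\im\Psi(iy)$ of $\Psi(iy)$ contributes. Put $z:=\half(p-1+iy)$. The reflection formula $\psi(1-\bar z)=\psi(\bar z)+\pi\cot(\pi\bar z)$ gives
\[
\im\Psi(iy)=\im\big(\psi(1-\bar z)+\psi(z)\big)=\frac{\pi\sinh(\pi y)}{\cosh(\pi y)+\cos(\pi p)}.
\]
Therefore the sum of all residues is $\int_0^\infty y^2E_p(y)/\Delta(iy)\dd y$, and
\[
\Sigma=-\frac{4p^2}{\pi}\int_0^\infty\frac{y^2E_p(y)}{\Delta(iy)}\dd y-
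\begin{cases}1-p,&p<1,\\ \mathcal R(p),&p>1.\end{cases}
\]
Finally,
\[
\frac{4p^2}\pi\int_0^\infty\frac{y^2}{\Delta(iy)}\dd y=\frac{2p^2}{p+1+|p-1|}=\min\{p,p^2\},
\]
and $p^2+1-p=p+(1-p)^2$. This gives \eqref{eq:D} in both cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:false}(i)]
Recall that $\mathcal R\ge0$, with equality on $[1,3]$. By \eqref{eq:D}, it suffices to show that $E_p<1$ on $(0,\infty)$ for $1<p<2$, and that $E_p>1$ for $p>2$ and for $\half<p<1$.

{\bf The case $p>2$.} Here $\cos(\pi/p)>0$, so
\[
\frac{\cosh(\pi y/p)+\cos(\pi/p)}{\sinh(\pi y/p)}>\coth\frac{\pi y}p>\coth\frac{\pi y}2\ge\frac{\cosh(\pi y)+\cos(\pi p)}{\sinh(\pi y)}.
\]

{\bf The case $1<p<2$.} With $x:=\pi y/p$, the inequality $E_p(y)<1$ is equivalent to
\[
-\cos(\pi/p)\sinh(px)+\cos(\pi p)\sinh x-\sinh((p-1)x)>0.
\]
For odd $n$, the coefficient of $x^n/n!$ on the left is
\[
c_n=-\cos(\pi/p)\,p^n+\cos(\pi p)-(p-1)^n.
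\]
This increases with $n$, because $\cos(\pi/p)<0$ and $0<p-1<1$. So it is enough to prove that
\[
c_1=2\cos^2\frac{\pi p}2-2p\cos^2\frac{\pi}{2p}>0.
\]
Put $t:=\log p$. The product formula $\cos(\pi z/2)=\prod_{m\text{ odd}}(1-z^2/m^2)$ gives
\[
\log\frac{|\cos(\pi p/2)|}{\sqrt p\,\cos(\pi/(2p))}=\frac{3t}2-\sum_{m=3,5,\dots}\ \sum_{l\ge1}\frac{2\sinh(2lt)}{l\,m^{2l}}.
\]
The right-hand side is strictly concave in $t\in[0,\log2]$ and vanishes at $t=0$. The left-hand side vanishes at $p=2$. Hence both sides are positive for $1<p<2$.

{\bf The case $\half<p<1$.} This follows from the previous case and the identity $E_p(y)E_{1/p}(y/p)=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
The orthogonal projection of $(Z_1,Z_2,Z_3)$ onto the plane $\{x_1+x_2+x_3=0\}$ is a planar fBm. The six orderings of the coordinates cut this plane into six congruent wedges. The event in (i) corresponds to one of them, and the event in (ii) to two adjacent ones. It remains to compute $D(3)$ and $D(\frac32)$.

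The formulas for $\sinh3x$ and $\cosh3x$ give
\[
E_3(y)=1+\frac1{4\sinh^2(\pi y/6)},\qquad E_{3/2}(y)=1-\frac1{4\cosh^2(\pi y/3)}.
\]
Differentiating Binet's integrals for $\psi(b)$ and $\psi(b+\half)$ and integrating by parts, we get for $b>0$
\begin{align*}
\int_0^\infty\frac{x^2\dd x}{(x^2+b^2)\sinh^2(\pi x)}&=\frac1\pi\Big(b\,\psi'(b)-1-\frac1{2b}\Big),\\
\int_0^\infty\frac{{\rm d}x}{(x^2+b^2)\cosh^2(\pi x)}&=\frac{\psi'(b+\half)}{\pi b}.
\end{align*}
After a partial fraction decomposition, \eqref{eq:D} becomes
\begin{align*}
D(3)&=-3-\frac9{2\pi^2}\Big(\frac{\psi'(\frac13)-2\psi'(\frac23)}3-\frac34\Big),\\
D(\tfrac32)&=-\frac32+\frac3{16\pi^2}\Big(5\psi'(\tfrac43)-\psi'(\tfrac23)\Big).
\end{align*}
The stated values follow from $\psi'(\frac43)=\psi'(\frac13)-9$ and $\psi'(\frac13)+\psi'(\frac23)=4\pi^2/3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD13}
F.~Aurzada and S.~Dereich.
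\newblock Universality of the asymptotics of the one-sided exit problem for integrated processes.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49(1):236--251, 2013.

\bibitem{AK19}
F.~Aurzada and M.~Kettner.
\newblock Persistence exponents via perturbation theory: AR(1)-processes.
\newblock {\em J. Stat. Phys.}, 177:651--665, 2019.

\bibitem{AS15}
F.~Aurzada and T.~Simon.
\newblock Persistence probabilities and exponents.
\newblock In {\em L\'evy Matters V}, volume 2149 of {\em Lecture Notes in Math.}, pages 183--224. Springer, Cham, 2015.

\bibitem{BS97}
R.~Ba\~nuelos and R.~G. Smits.
\newblock Brownian motion in cones.
\newblock {\em Probab. Theory Related Fields}, 108:299--319, 1997.

\bibitem{Bis22}
K.~Bisewski.
\newblock Lower bound for the expected supremum of fractional Brownian motion using coupling.
\newblock arXiv:2201.00706, 2022.

\bibitem{BDR22}
K.~Bisewski, K.~D\c{e}bicki, and T.~Rolski.
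\newblock Derivatives of sup-functionals of fractional Brownian motion evaluated at $H=\frac12$.
\newblock {\em Electron. J. Probab.}, 27, 2022.

\bibitem{Bog98}
V.~I. Bogachev.
\newblock {\em Gaussian Measures}.
\newblock American Mathematical Society, Providence, RI, 1998.

\bibitem{DM15}
A.~Dembo and S.~Mukherjee.
\newblock No zero-crossings for random polynomials and the heat equation.
\newblock {\em Ann. Probab.}, 43(1):85--118, 2015.

\bibitem{DW15}
D.~Denisov and V.~Wachtel.
\newblock Random walks in cones.
\newblock {\em Ann. Probab.}, 43(3):992--1044, 2015.

\bibitem{FFM25}
N.~Feldheim, O.~Feldheim, and S.~Mukherjee.
\newblock Persistence and ball exponents for Gaussian stationary processes.
\newblock {\em Comm. Pure Appl. Math.}, 78, 2025.

\bibitem{Fis84}
M.~E. Fisher.
\newblock Walks, walls, wetting, and melting.
\newblock {\em J. Stat. Phys.}, 34:667--729, 1984.

\bibitem{GR15}
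I.~S. Gradshteyn and I.~M. Ryzhik.
\newblock {\em Table of Integrals, Series, and Products}.
\newblock Academic Press, Amsterdam, eighth edition, 2015.

\bibitem{JCM11}
J.-H. Jeon, A.~V. Chechkin, and R.~Metzler.
\newblock First passage behaviour of fractional Brownian motion in two-dimensional wedge domains.
\newblock {\em Europhys. Lett.}, 94:20008, 2011.

\bibitem{KS91}
I.~Karatzas and S.~E. Shreve.
\newblock {\em Brownian Motion and Stochastic Calculus}.
\newblock Springer, New York, second edition, 1991.

\bibitem{LL98}
W.~V. Li and W.~Linde.
\newblock Existence of small ball constants for fractional Brownian motions.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 326:1329--1334, 1998.

\bibitem{LS04}
W.~V. Li and Q.-M. Shao.
\newblock Lower tail probabilities for Gaussian processes.
\newblock {\em Ann. Probab.}, 32:216--242, 2004.

\bibitem{MS96}
S.~N. Majumdar and C.~Sire.
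\newblock Survival probability of a Gaussian non-Markovian process: application to the $T=0$ dynamics of the Ising model.
\newblock {\em Phys. Rev. Lett.}, 77:1420--1423, 1996.

\bibitem{Mol99}
G.~M. Molchan.
\newblock Maximum of a fractional Brownian motion: probabilities of small values.
\newblock {\em Comm. Math. Phys.}, 205(1):97--111, 1999.

\bibitem{Mol08}
G.~M. Molchan.
\newblock Unilateral small deviations of processes related to the fractional Brownian motion.
\newblock {\em Stochastic Process. Appl.}, 118:2085--2097, 2008.

\bibitem{Mon26}
C.~M\"onch.
\newblock Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion.
\newblock arXiv:2607.21374, 2026.

\bibitem{Nel73}
E.~Nelson.
\newblock The free Markoff field.
\newblock {\em J. Funct. Anal.}, 12:211--227, 1973.

\bibitem{OCB97}
K.~Oerding, S.~J. Cornell, and A.~J. Bray.
\newblock Non-Markovian persistence and nonequilibrium critical dynamics.
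\newblock {\em Phys. Rev. E}, 56:R25--R28, 1997.

\bibitem{Roy14}
T.~Royen.
\newblock A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions.
\newblock {\em Far East J. Theor. Stat.}, 48:139--145, 2014.

\bibitem{Spi58}
F.~Spitzer.
\newblock Some theorems concerning 2-dimensional Brownian motion.
\newblock {\em Trans. Amer. Math. Soc.}, 87:187--197, 1958.

\bibitem{WMR11}
K.~J. Wiese, S.~N. Majumdar, and A.~Rosso.
\newblock Perturbation theory for fractional Brownian motion in presence of absorbing boundaries.
\newblock {\em Phys. Rev. E}, 83:061141, 2011.

\end{thebibliography}

\end{document}
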